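# A short proof of Mouhot's coercivity estimates for the linearized Boltzmann and Landau operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Mouhot's explicit coercivity estimate for the linearized Boltzmann operator. One divergence-free test field gives the estimate with a slightly colder Maxwellian weight, and a triangle inequality restores the correct weight. The argument is the same for hard, Maxwellian and soft potentials. It uses no previously known spectral gap and no bound on Grad's kernel. We also give short proofs of Mouhot's two companion theorems, on non-cutoff kernels and on the Landau operator.

## 1. Introduction

### 1.1. The theorems

Let $N\ge2$, $M(v)=e^{-|v|^2}$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Put
$$\|h\|_s^2=\int_{\mathbb R^N}|h|^2\langle v\rangle^sM\,dv .$$
Let $\mathcal I=\operatorname{span}\{1,v_1,\dots,v_N,|v|^2\}$, and let $\Pi$ be the orthogonal projection onto $\mathcal I$ in $L^2(M)$. For $v,w\in\mathbb R^N$ and $\sigma\in\mathbb S^{N-1}$ write
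$$z=v-w,\quad k=\frac z{|z|},\quad \cos\theta=k\cdot\sigma,\quad v'=\frac{v+w+|z|\sigma}2,\quad w'=\frac{v+w-|z|\sigma}2 .$$
We normalize $d\sigma$ to have mass one. The Dirichlet forms of the linearized Boltzmann and Landau operators, with values in $[0,\infty]$, are
$$D^B(h)=\frac14\int\Phi(|z|)\,b(\cos\theta)\,\big[h(v')+h(w')-h(v)-h(w)\big]^2M(v)M(w)\,dv\,dw\,d\sigma,$$
$$D^L(h)=\frac14\int\Phi(|z|)\,\big|z\wedge(\nabla h(v)-\nabla h(w))\big|^2M(v)M(w)\,dv\,dw .$$
Here $b\ge0$, $(x\wedge y)_{ij}=x_iy_j-x_jy_i$, and matrices carry the Hilbert–Schmidt norm. Thus $|z\wedge y|^2=2|z|^2|\mathbf P(z)y|^2$, where $\mathbf P(z)$ projects onto $z^\perp$. Throughout we assume
$$\Phi(r)\ge C_\Phi r^\gamma\qquad\text{for some }\gamma\le1\text{ and }C_\Phi>0 .$$

The main theorem of [12] is the following.

**Theorem 1.** *Suppose that*
$$C_b:=\inf_{\sigma_1,\sigma_2}\int\min\{b(\sigma_1\cdot\sigma),b(\sigma_2\cdot\sigma)\}\,d\sigma>0 .$$
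*There is an explicit $c=c(N,\gamma)>0$ such that, for all $h\in L^2(M)$,*
$$D^B(h)\ge c\,C_\Phi C_b\,\|h-\Pi h\|_\gamma^2 .$$

It has two companions.

**Theorem 2.** *Suppose that $b(\cos\theta)\ge c_b\,\theta^{1-N-\alpha}$, with $c_b>0$ and $0\le\alpha<2$. For every $R>0$ there is an explicit $c=c(N,\gamma,\alpha,R)>0$ such that, for all $h\in L^2(M)$,*
$$D^B(h)\ge c\,C_\Phi c_b\,\|h-\Pi h\|^2_{H^{\alpha/2}(B_R)} .$$

**Theorem 3.** *There is an explicit $c=c(N,\gamma)>0$ such that, for all $h\in L^2(M)\cap H^1_{\rm loc}$ and $g=h-\Pi h$,*
$$D^L(h)\ge c\,C_\Phi\big(\|\nabla g\|_\gamma^2+\|v\wedge\nabla g\|_\gamma^2+\|g\|_{\gamma+2}^2\big).$$

These statements contain Theorems 1.1–1.3 of [12]. The upper bounds on $\Phi$ and $b$ and the lower bound on $\gamma$ assumed there are not needed. The $H^{\alpha/2}_{\rm loc}$ estimate of [12] also means an estimate on each ball, with a constant depending on the radius (see the end of §2.3 there). As in [12], "explicit" means computable from the proof.

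### 1.2. Previous work

Non-constructive estimates of this kind are due to Grad [9], Golse and Poupaud [8], and Guo [11]. Baranger and Mouhot [3] obtained explicit spectral gaps for hard potentials. They reduced the problem to Maxwell molecules, whose spectrum is known from Wang Chang and Uhlenbeck [15] and Bobylev [4].

Mouhot's proof of Theorem 1 splits into cases. For $\gamma>0$ it combines [3] with Grad's bounds on the kernel of the gain term. For $\gamma<0$ it uses the Maxwellian gap, a truncated version of Grad's bounds, and a dyadic decomposition whose errors are absorbed by tuning parameters. His proof of Theorem 2 adds the Carleman representation and the cancellation lemma of [1]. His Landau estimate uses [3], the splitting of Degond and Lemou [5], and a second dyadic decomposition.

Later work sharpened the norms. Mouhot and Strain [13] improved the weight in the non-cutoff case, and proved Theorem 3 constructively with Guo's term $v\wedge\nabla g$. The sharp non-cutoff norm was found in [2, 10]. The constructive arguments of [10, 13] take the estimates of [12] as an input. Duan, He, Yang and Zhou [7] obtained estimates for soft potentials that are uniform in the grazing limit, again starting from Maxwell molecules. All constructive proofs of Theorem 1 known to me rest on the Maxwellian spectrum.

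### 1.3. What is new

The theorems are known, and the contribution is the proof. After a standard angular reduction, Theorem 1 follows from two short lemmas.

* Lemma 5 writes down a test field. One application of Cauchy–Schwarz then gives a Poincaré inequality for collisions, with constant $1$ in every dimension. This replaces the Maxwellian spectrum and the geometric argument of [3].
* Lemma 6 recovers the weight $\langle v\rangle^\gamma M$ from a pointwise inequality. This replaces Grad's kernel bounds and the dyadic decomposition.

There is no case distinction in $\gamma$, no small parameter and no absorption. Beyond calculus, we use only the Hermite decomposition of Gaussian $L^2$. The same test field proves Theorem 2.

Several ideas are borrowed. The angular reduction (Lemma 4) is from [3], and we reprove it. Solving a Poisson equation and using Bochner's identity is a standard route to Poincaré inequalities. Inequality (5) below is a linear counterpart of Villani's entropy production inequality for quadratically growing kernels [14]. His proof uses the Ornstein–Uhlenbeck semigroup and the rotation fields of Section 4, which go back to Boltzmann. Section 5 is a linearized form of Desvillettes' method for the Landau entropy dissipation [6].

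## 2. Notation and normalizations

We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on $N,\gamma$ (and on $\alpha$ in Section 4). Each such constant comes from integrals or suprema of explicit elementary functions.

**Two Maxwellians.** Replacing $h(v)$ by $h(2v/3)$ preserves $\mathcal I$ and the collision rule, and changes the constants and $R$ by explicit factors. So from now on
$$M(v)=e^{-4|v|^2/9}.$$
The standard Gaussian $\mu(v)=(2\pi)^{-N/2}e^{-|v|^2/2}$ is then slightly colder than $M$. We write $\mathbb E$ for integration against $\mu(v)\mu(w)\,dv\,dw$, and $\mathbb E_w$ for integration against $\mu(w)\,dw$ alone. Put
$$W(z)=|z|\langle z\rangle^{\gamma-1}\le\min\{|z|,|z|^\gamma\},\qquad dm=W(z)M(v)M(w)\,dv\,dw\,d\sigma .$$
Since $\mu(v)\mu(w)\le e^{-|z|^2/36}M(v)M(w)$, we have
$$(|z|+|z|^2)\,\mu(v)\mu(w)\lesssim W(z)M(v)M(w).\tag{1}$$

**Collision spheres.** A collision sphere is a set of pairs $(v,w)$ on which $v+w$ and $|z|$ are fixed. It is parametrized by $k$, and $dv\,dw$ induces the uniform measure on it. The functions $W(z)$, $M(v)M(w)$ and $\mu(v)\mu(w)$ are constant on it. The pairs
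$$(v,w),\quad(w,v),\quad(v',w'),\quad(w',v')$$
are the points $k,-k,\sigma,-\sigma$ of one sphere. Hence all four have the same distribution under $m$. We set
$$F=h(v)+h(w),\qquad F'=h(v')+h(w'),\qquad \bar F=\int F'\,d\sigma,\qquad D_0=\int(F'-F)^2\,dm .$$
Thus $\bar F$ is the mean of $F$ over the collision sphere.

**Orthogonality.** Adding an element of $\mathcal I$ to $h$ changes neither the Dirichlet forms nor $h-\Pi h$. Since $L^2(M)\subset L^2(\mu)$, we may and do assume
$$h\perp\mathcal I\quad\text{in }L^2(\mu).\tag{2}$$
For $e\in\mathcal I$ we have $|\int heM|\le\|h\|_\gamma\|e\|_{-\gamma}$. So the coefficients of the polynomial $\Pi h$ are $\lesssim\|h\|_\gamma$. In each theorem it therefore suffices to bound $\|h\|_\gamma$ and the relevant norm of $h$ itself.

**Hermite decomposition.** Let $A=-\Delta+v\cdot\nabla$. The space $L^2(\mu)$ is the orthogonal sum of the spaces $\mathcal H_n$ of Hermite polynomials of degree $n$. We have $A=n$ on $\mathcal H_n$, and $\partial_i\mathcal H_n\subset\mathcal H_{n-1}$. By (2), $h=\sum_{n\ge2}h_n$ with $h_n\in\mathcal H_n$.

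For polynomials, $\mathbb E[fAg]=\mathbb E[\nabla f\cdot\nabla g]$ and $\nabla A=(A+1)\nabla$. These give Bochner's identity
$$\mathbb E(Au)^2=\mathbb E|\nabla u|^2+\mathbb E|\nabla^2u|^2.\tag{3}$$

## 3. Proof of Theorem 1

### 3.1. Removing the angular kernel

**Lemma 4.** $C_\Phi C_b\,D_0\le16\,D^B(h)$.

*Proof.* For a function $f$ on $\mathbb S^{N-1}$, the triangle inequality through $f(\sigma)$ gives
$$C_b\big(f(\sigma_1)-f(\sigma_2)\big)^2\le2\sum_{i=1,2}\int b(\sigma_i\cdot\sigma)\big(f(\sigma_i)-f(\sigma)\big)^2d\sigma .$$
Integrate in $\sigma_1,\sigma_2$ and apply the result to $F$ on each collision sphere. Then integrate over the spheres, using $C_\Phi W\le\Phi$. ∎

### 3.2. The test field

For a finite set $J\subset\{2,3,\dots\}$ put
$$h_J=\sum_{n\in J}h_n,\qquad u=\sum_{n\in J}\frac{h_n}n,$$
so that $Au=h_J$. Define the polynomial vector field
$$Y(v,w)=\nabla u(v)+T(v)\,w,\qquad T=\frac{(\Delta u)\,\mathrm{Id}-\nabla^2u}{N-1}.$$

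**Lemma 5.** *The function $z\cdot Y$ has mean zero on every collision sphere, and*
$$\mathbb E|Y|^2\le\mathbb Eh_J^2\le\mathbb E[F\,z\cdot Y].\tag{4}$$

*Proof. Mean zero.* We have $\sum_i\partial_iT_{ij}=0$ and $\operatorname{tr}T=\Delta u$. Hence
$$\operatorname{div}_vY=\Delta u(v)=\operatorname{div}_wY .$$
So for fixed $v+w$ the field $Y$ is divergence-free in $z$. Its flux through each sphere $|z|=\text{const}$ therefore vanishes.

*First inequality.* Since $(\Delta u)^2\le N|\nabla^2u|^2$,
$$(N-1)^2|T|^2=|\nabla^2u|^2+(N-2)(\Delta u)^2\le(N-1)^2|\nabla^2u|^2 .$$
By (3), $\mathbb E|Y|^2=\mathbb E|\nabla u|^2+\mathbb E|T|^2\le\mathbb Eh_J^2$.

*Second inequality.* Expand
$$z\cdot Y=v\cdot\nabla u(v)-w\cdot\nabla u(v)+v\cdot T(v)w-w\cdot T(v)w .$$
Averaging in $w$ gives $v\cdot\nabla u-\Delta u=h_J(v)$. Therefore
$$\mathbb E[h(v)\,z\cdot Y]=\mathbb Eh_J^2 .$$
As a function of $w$, the expansion equals $w\cdot\nabla^2u(v)w/(N-1)$ plus an element of $\mathcal I$. By (2),
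$$(N-1)\,\mathbb E[h(w)\,z\cdot Y]=\mathbb E\big[h(w)\;w\cdot(\mathbb E\nabla^2u)\,w\big].$$
Now $\mathbb E\nabla^2h_n=0$ for $n\ne2$, and $\frac12w\cdot(\nabla^2h_2)w$ differs from $h_2(w)$ by a constant. So the right side is $\mathbb Eh_2^2$ if $2\in J$, and $0$ otherwise. In both cases it is nonnegative. ∎

By Lemma 5 and Cauchy–Schwarz,
$$\mathbb Eh_J^2\le\mathbb E[(F-\bar F)\,z\cdot Y]\le\big(\mathbb E[|z|^2(F-\bar F)^2]\big)^{1/2}\big(\mathbb Eh_J^2\big)^{1/2}.$$
Letting $J$ increase to $\{2,3,\dots\}$ gives the Poincaré inequality
$$\mathbb Eh^2\le\mathbb E\big[|z|^2(F-\bar F)^2\big].\tag{5}$$
Since $(F-\bar F)^2\le\int(F'-F)^2d\sigma$, it follows from (1) that
$$\mathbb Eh^2\lesssim D_0.\tag{6}$$

### 3.3. Restoring the weight

When a fast particle hits a slow one at a wide angle, the two outgoing particles have comparable speeds. Each therefore gains Gaussian decay from its partner. This is why the colder weight in (6) is enough.

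**Lemma 6.** $\|h\|_\gamma^2\lesssim D_0+\mathbb Eh^2$.

*Proof.* Let
$$G=\{(v,w,\sigma):\ |w|\le1,\ |\cos\theta|\le\tfrac12\},\qquad H(v,w)=h(v)^2\,\mathbf 1_{\{|v|\le2|w|+3\}} .$$
We have $|v'-w|=|z|\cos(\theta/2)$ and $|w'-w|=|z|\sin(\theta/2)$. On $G$ each of these is at most twice the other. Hence, on $G$,
$$|v'|\le2|w'|+3,\qquad|w'|\le2|v'|+3,\qquad|w|\le2|v|+3 .$$
Since $h(v)=h(v')+h(w')-h(w)-(F'-F)$, we get
$$\mathbf 1_G\,h(v)^2\le4\big[H(v',w')+H(w',v')+H(w,v)+(F'-F)^2\big].$$
The three pairs have the same distribution under $m$ as $(v,w)$, so
$$\int_Gh(v)^2\,dm\le12\int H(v,w)\,dm+4D_0.\tag{7}$$

The left side of (7) is $\gtrsim\|h\|_\gamma^2$. Indeed, the condition on $\theta$ selects a fixed positive fraction of the sphere. For $|w|\le1$ we have $\frac12\langle v\rangle\le\langle z\rangle\le2\langle v\rangle$. Moreover $|z|\ge\frac12$ on at least three quarters of this ball, and there $W(z)M(w)\gtrsim\langle v\rangle^\gamma$.

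On the support of $H$ we have $W(z)\le3|w|+3$ and $|v|^2\le6|w|^2+27$. Since $\frac49=\frac12-\frac1{18}$, it follows that
$$W(z)M(v)M(w)\le e^{3/2}\,(3|w|+3)\,e^{-|w|^2/9}\,e^{-|v|^2/2}$$
there. Integrating in $w$ gives $\int H\,dm\lesssim\mathbb Eh^2$. ∎

Lemma 6, inequality (6) and Lemma 4 give
$$\|h\|_\gamma^2\lesssim D_0\le\frac{16}{C_\Phi C_b}\,D^B(h).$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The hypothesis gives $C_b\gtrsim c_b$. So Section 3 bounds $\|h\|_\gamma$ and settles the case $\alpha=0$. Let $0<\alpha<2$ and $D^B(h)<\infty$. For $0<t\le1$ put
$$e(t)=t^{1-N}\int_{|k-\sigma|\le t}(F'-F)^2\,dm .$$
We show that collisions of angle about $t$ control the Hermite modes above $t^{-2}$.

**Lemma 7.** $\sum_{n\ge t^{-2}}\mathbb Eh_n^2\lesssim e(t)$.

*Proof.* The vector fields
$$\Omega_{ij}=z_i(\partial_{v_j}-\partial_{w_j})-z_j(\partial_{v_i}-\partial_{w_i})$$
generate rotations of the collision spheres, so they are antisymmetric on each sphere. For the field $Y$ of Lemma 5, direct differentiation gives
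$$\sum_{i,j}\Omega_{ij}\big(w_j\,\partial_iu(v)\big)=z\cdot\big[(\nabla^2u)w-N\nabla u-(\Delta u)w+\nabla u\big]=-(N-1)\,z\cdot Y.\tag{8}$$

We replace $\bar F$ by an average over a small cap. Let $\rho_t(k,\sigma)=c_t(1-|k-\sigma|^2/t^2)_+^2$, with $c_t$ chosen so that $\int\rho_t\,d\sigma=1$. Then $\rho_t+t|\Omega\rho_t|\lesssim t^{1-N}$. Put $F_t=\int F'\rho_t\,d\sigma$. On a given collision sphere $F'$ does not depend on $k$, so
$$F_t-F=\int(F'-F)\rho_t\,d\sigma,\qquad\Omega F_t=\int(F'-F)\,\Omega\rho_t\,d\sigma .$$
The cap has measure $\lesssim t^{N-1}$. Cauchy–Schwarz and (1) therefore give
$$\mathbb E\big[|z|^2(F-F_t)^2\big]+t^2\,\mathbb E\big[|z|\,|\Omega F_t|^2\big]\lesssim e(t).\tag{9}$$

Take a finite $J\subset[t^{-2},\infty)$ in Lemma 5. Since $N\ge2$, we have $\sup_v\mathbb E_w[|w|^2/|z|]\lesssim1$. Hence
$$\mathbb E\big[|z|^{-1}|w|^2|\nabla u(v)|^2\big]\lesssim\mathbb E|\nabla u|^2=\sum_{n\in J}\frac{\mathbb Eh_n^2}n\le t^2\,\mathbb Eh_J^2.\tag{10}$$
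By (4), (8) and integration by parts on the spheres,
$$\mathbb Eh_J^2\le\mathbb E[(F-F_t)\,z\cdot Y]+\frac1{N-1}\sum_{i,j}\mathbb E\big[(\Omega_{ij}F_t)\,w_j\,\partial_iu(v)\big].$$
By Cauchy–Schwarz, (4), (9) and (10), both terms are $\lesssim e(t)^{1/2}(\mathbb Eh_J^2)^{1/2}$. Now let $J$ increase. ∎

Integrate Lemma 7 against $t^{-1-\alpha}dt$ over $(0,1)$. Only $n\ge2$ occurs, and $|k-\sigma|\ge2\theta/\pi$. We obtain
$$\sum_nn^{\alpha/2}\,\mathbb Eh_n^2\lesssim\int|k-\sigma|^{1-N-\alpha}(F'-F)^2\,dm\lesssim\frac{D^B(h)}{C_\Phi c_b}.\tag{11}$$

It remains to compare the left side with a Sobolev norm. Let $\chi=\min\{1,(R+1-|v|)_+\}$ and $K=e^{(R+1)^2/2}$. For $t>0$ split the Hermite series as $h=h^<+h^>$ at $n=t^{-2}$. By Plancherel's theorem and $\mathbb E|\nabla h^<|^2=\sum_{n<t^{-2}}n\,\mathbb Eh_n^2$,
$$\int_{|\xi|\ge1/t}|\widehat{\chi h}|^2d\xi\lesssim\|\chi h^>\|_{L^2}^2+t^2\|\nabla(\chi h^<)\|_{L^2}^2\lesssim K\sum_n\min\{1,nt^2\}\,\mathbb Eh_n^2 .$$
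Integrate against $t^{-1-\alpha}dt$ over $(0,\infty)$, and add the bound $\|\chi h\|_{L^2}^2\lesssim K\,\mathbb Eh^2$. This gives
$$\|\chi h\|_{H^{\alpha/2}(\mathbb R^N)}^2\lesssim K\sum_nn^{\alpha/2}\,\mathbb Eh_n^2 .$$
Since $\chi=1$ on $B_R$, Theorem 2 follows from (11). ∎

## 5. Proof of Theorem 3

Assume that $D:=D^L(h)/C_\Phi$ is finite, and put $q=z\wedge(\nabla h(v)-\nabla h(w))$. We recover $\nabla h$ from the moments
$$Q(v)=\mathbb E_w\,q,\qquad r(v)=\mathbb E_w[q\,w].$$

**Bounding the moments.** Peetre's inequality gives $1/W(z)\lesssim(1+|z|^{-1})\langle v\rangle^{-\gamma}\langle w\rangle^{|\gamma|}$. Since $N\ge2$,
$$\big(\mathbb E_w[\langle w\rangle|q|]\big)^2\le\mathbb E_w\big[\langle w\rangle^2/W\big]\;\mathbb E_w\big[W|q|^2\big]\lesssim\langle v\rangle^{-\gamma}\int W|q|^2M(w)\,dw .$$
So the moments converge absolutely for almost every $v$, and
$$\|Q\|_\gamma^2+\|r\|_\gamma^2\lesssim D.\tag{12}$$

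**Computing the moments.** Let $S=\mathbb E[h(w)\,w\otimes w]$. This matrix is symmetric, and it is traceless by (2). For an affine function $\phi(w)$, Gaussian integration by parts gives
$$\mathbb E_w[\phi\;z\wedge\nabla h(w)]=\mathbb E_w\big[h(w)\;z\wedge(\phi w-\nabla\phi)\big]=v\wedge\mathbb E_w[h(w)\,\phi\,w].$$
The first equality is justified by a cutoff in $w$, using the absolute convergence above and $h\in L^2(\mu)$. The second uses $z\wedge w=v\wedge w$, together with (2) and the fact that $z\wedge\nabla\phi$ is affine in $w$.

Taking $\phi=1$ and $\phi=w_l$, we find
$$Q=v\wedge\nabla h(v),\qquad\mathbb E_w[w_l\,q]=-e_l\wedge\nabla h(v)-v\wedge Se_l ,$$
where $(e_l)$ is the standard basis. Apply the second matrix to $e_l$ and sum over $l$:
$$r(v)=(N-1)\nabla h(v)+Sv .$$
In particular $\nabla h\in L^2(\mu)$, and integration by parts gives $\mathbb E[\nabla h\otimes v]=S$. Hence $NS=\mathbb E[r\otimes v]$, so $|S|\lesssim\|r\|_\gamma$. Now (12) yields
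$$\|\nabla h\|_\gamma^2+\|v\wedge\nabla h\|_\gamma^2\lesssim D.\tag{13}$$

**The term without derivatives.** The weight $\omega=\langle v\rangle^\gamma M$ satisfies $-\operatorname{div}(v\omega)\ge(\frac89|v|^2-N-1)\,\omega$. So for bounded $f$ with $\|\nabla f\|_\gamma<\infty$,
$$\int\big(\tfrac89|v|^2-N-1\big)f^2\omega\le2\int f\,(v\cdot\nabla f)\,\omega\le\tfrac49\int|v|^2f^2\omega+\tfrac94\|\nabla f\|_\gamma^2 .$$
For $|v|^2\ge9(N+2)$ we have $\frac49|v|^2-N-1\ge\frac13\langle v\rangle^2$. On the remaining ball, $\omega\lesssim\mu$. Therefore
$$\|f\|_{\gamma+2}^2\lesssim\|\nabla f\|_\gamma^2+\mathbb Ef^2 .$$
Apply this to $f=\min\{|h|,L\}$ and let $L\to\infty$. Since $\mathbb Eh=0$, the Gaussian Poincaré inequality gives $\mathbb Eh^2\le\mathbb E|\nabla h|^2\lesssim\|\nabla h\|_\gamma^2$. Thus $\|h\|_{\gamma+2}^2\lesssim\|\nabla h\|_\gamma^2$. Together with (13), this proves Theorem 3. ∎

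## References

1. R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, *Entropy dissipation and long-range interactions*, Arch. Ration. Mech. Anal. 152 (2000), 327–355.
2. R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential*, J. Funct. Anal. 262 (2012), 915–1010.
3. C. Baranger, C. Mouhot, *Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials*, Rev. Mat. Iberoam. 21 (2005), 819–841.
4. A. V. Bobylev, *The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules*, Soviet Sci. Rev. Sect. C Math. Phys. Rev. 7 (1988), 111–233.
5. P. Degond, M. Lemou, *Dispersion relations for the linearized Fokker–Planck equation*, Arch. Ration. Mech. Anal. 138 (1997), 137–167.
6. L. Desvillettes, *Entropy dissipation estimates for the Landau equation in the Coulomb case and applications*, J. Funct. Anal. 269 (2015), 1359–1403.
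7. R. Duan, L.-B. He, T. Yang, Y.-L. Zhou, *Solutions to the non-cutoff Boltzmann equation in the grazing limit*, arXiv:2105.13606.
8. F. Golse, F. Poupaud, *Stationary solutions of the linearized Boltzmann equation in a half-space*, Math. Methods Appl. Sci. 11 (1989), 483–502.
9. H. Grad, *Asymptotic theory of the Boltzmann equation, II*, in Rarefied Gas Dynamics, Vol. I, Academic Press, 1963, 26–59.
10. P. T. Gressman, R. M. Strain, *Global classical solutions of the Boltzmann equation without angular cut-off*, J. Amer. Math. Soc. 24 (2011), 771–847.
11. Y. Guo, *The Landau equation in a periodic box*, Comm. Math. Phys. 231 (2002), 391–434; and *Classical solutions to the Boltzmann equation for molecules with an angular cutoff*, Arch. Ration. Mech. Anal. 169 (2003), 305–353.
12. C. Mouhot, *Explicit coercivity estimates for the linearized Boltzmann and Landau operators*, Comm. Partial Differential Equations 31 (2006), 1321–1348; arXiv:math/0607538.
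13. C. Mouhot, R. M. Strain, *Spectral gap and coercivity estimates for linearized Boltzmann collision operators without angular cutoff*, J. Math. Pures Appl. 87 (2007), 515–535.
14. C. Villani, *Cercignani's conjecture is sometimes true and always almost true*, Comm. Math. Phys. 234 (2003), 455–490.
15. C. S. Wang Chang, G. E. Uhlenbeck, *The kinetic theory of gases*, in Studies in Statistical Mechanics, Vol. V, North-Holland, 1970.
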